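\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title[Hereditarily equivalent plane continua]{A short proof of the classification of\\hereditarily equivalent plane continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoehn and Oversteegen proved that a non-degenerate plane continuum which is homeomorphic to all of its non-degenerate subcontinua is an arc or a pseudo-arc.  We give a short proof, which uses only textbook topology and the classical characterizations of these two spaces by Henderson and Bing.
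\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, a \emph{continuum} is a non-empty compact connected metric space, and it is \emph{non-degenerate} unless it is a single point.  \emph{Maps} are continuous, and we identify the plane with $\C$.

A continuum is called \emph{hereditarily equivalent} when all of its non-degenerate subcontinua are homeomorphic to it.  The arc has this property, and in 1921 Mazurkiewicz \cite{Maz} asked if any other non-degenerate continuum does.  Moise \cite{Moi} supplied a second example in 1948, the \emph{pseudo-arc}, which also lies in the plane.

Call a continuum \emph{decomposable} if two of its proper subcontinua cover it, \emph{indecomposable} if not, and \emph{hereditarily indecomposable} if it has no decomposable subcontinuum.  In the last case, any two subcontinua with a common point are nested, for otherwise their union would be decomposable.  An \emph{$\e$-map} is a map whose fibers all have diameter less than $\e$, and a continuum is \emph{arc-like} if it has an $\e$-map into $[0,1]$ for every $\e>0$.  The two examples are characterized as follows.

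\begin{thml}[Henderson \cite{Hen}]
\label{thm:henderson}
Every decomposable hereditarily equivalent continuum is an arc.
\end{thml}

\begin{thml}[Bing \cite{Bing}]
\label{thm:bing}
Every non-degenerate, hereditarily indecomposable, arc-like continuum is homeomorphic to the pseudo-arc.
\end{thml}

Some sixty years later, Hoehn and Oversteegen showed that the plane contains no third example.  We give a new proof of their theorem.

\begin{thm}[\cite{HO20}]
\label{thm:main}
Up to homeomorphism, every non-degenerate hereditarily equivalent continuum in the plane is the arc or the pseudo-arc.
\end{thm}

Besides Theorems \ref{thm:henderson} and \ref{thm:bing}, the proof in \cite{HO20} imports two substantial results.  One, due to Oversteegen and Tymchatyn \cite{OT82,OT84}, places a copy of the continuum in arbitrarily thin plane strips.  The other is the lifting theorem \cite[Theorem 20]{HO16}, whose proof by simple folds and stairwells takes up much of that paper.  We assume neither.  In Section \ref{sec:angles} a difference of two angles takes the place of the strips.  In Section \ref{sec:separators} we prove the lifting theorem directly, by minimizing a number of sign changes.

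The overall plan, in which nearby disjoint copies of the continuum yield a separator and the separator yields an $\e$-map, comes from the papers just cited.  Other precedents are noted where they arise.  What we believe to be new is the proof of Theorem \ref{thm:section}, and the use of three subcontinua in Theorem \ref{thm:three}.

We need two standard facts about continua (see \cite[Chapters V and XI]{Nad}).  Recall that the \emph{composant} of a point is the union of the proper subcontinua containing it.
\begin{enumerate}[label=(F\arabic*)]
\item \label{F:composants} A non-degenerate indecomposable continuum has uncountably many composants.  They are pairwise disjoint, connected and dense; in particular, each contains a non-degenerate subcontinuum.
\item \label{F:clopen} In a compact metric space, every neighborhood of a component contains a clopen set containing that component.
\end{enumerate}

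\section{Angle functions}
\label{sec:angles}

The only thing we shall take from the plane is a continuous rule for deciding which of two distant points comes first.  The rule is not required to be transitive.

\begin{defn}[$\e$-comparison]
Let $A \subset \C$ be a continuum and let $\e>0$.  An \emph{$\e$-comparison near $A$} is a map $s: W \times W \to \R$, where $W \subset \C$ is a connected open set containing $A$, such that $s(z,w) = -s(w,z)$ for all $z,w \in W$, and $s(z,w) \neq 0$ whenever $|z-w| \geq \e$.
\end{defn}

The next lemma is a variant of a theorem of Repov\v{s}, Skopenkov and \v{S}\v{c}epin \cite{RSS}, according to which a tree-like continuum with uncountably many disjoint copies in the plane has symmetric span zero in the sense of Davis \cite{Dav}.  As we recall it, their proof also uses the direction from a point of one copy to a point of another, and we claim no novelty for that idea.

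\begin{lem}
\label{lem:comparison}
Let $X \subset \C$ be a non-degenerate, indecomposable, hereditarily equivalent continuum.  Then $X$ has a non-degenerate subcontinuum $A$ near which there is an $\e$-comparison for every $\e>0$.
\end{lem}

\begin{proof}
Let $p \in X$ have maximal modulus.  By \ref{F:composants} we may choose a non-degenerate subcontinuum in each composant other than that of $p$, and these form an uncountable disjoint family $\mathcal{A}$.  For $B \in \mathcal{A}$, the set $X \sm B$ contains the dense connected composant of $p$, so it is connected.  Together with the ray $\{\lambda p: \lambda \geq 1\}$ it forms an unbounded connected set missing $B$.  Hence all other members of $\mathcal{A}$ lie in the unbounded component of $\C \sm B$.

For each $B \in \mathcal{A}$ fix a homeomorphism $e_B: X \to B$.  The space of maps $X \to \C$ is separable in the supremum metric, so the uncountable set $\{e_B: B \in \mathcal{A}\}$ has a non-isolated point $e_A$.  Given $\e>0$, there is then $B \neq A$ in $\mathcal{A}$ such that $g = e_B \circ e_A^{-1}: A \to B$ moves every point by less than $\e$.

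Pick $a \in A$ and $b \in B$.  By the first paragraph there are closed polygonal half-lines running to infinity, $\alpha$ from $a$ in $\C \sm B$, and $\beta$ from $b$ in $\C \sm A$.  Take disjoint connected open sets $U \supset A$ and $V \supset B$ with $U \cap \beta = \emptyset = V \cap \alpha$.  Loops in $U$ have winding number zero about $b$, and loops in $V$ have winding number zero about $a$.  The fundamental group of $U \times V$ at $(a,b)$ is generated by loops in $U \times \{b\}$ and in $\{a\} \times V$.  Therefore the non-vanishing function $(z,w) \mapsto z-w$ has a continuous argument $\theta: U \times V \to \R$.

Extend $g$ to a map $\C \to \C$ by the Tietze theorem.  Let $W$ be the component containing $A$ of the open set $\{z \in U: g(z) \in V,\ |g(z)-z|<\e\}$, and put
\[ s(z,w) = \theta(z,g(w)) - \theta(w,g(z)) \qquad (z,w \in W). \]
Clearly $s(z,w) = -s(w,z)$.  If $s(z,w)=0$, then $z-g(w) = \lambda(w-g(z))$ for some $\lambda>0$, that is,
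\[ (1+\lambda)(z-w) = (g(w)-w) - \lambda(g(z)-z). \]
The right side has modulus less than $(1+\lambda)\e$, so $|z-w|<\e$.
\end{proof}

\section{Separators and colorings}
\label{sec:separators}

Let $X$ be a continuum, and let $K \subset X \times [0,1]$ be a closed set containing $X \times \{0,1\}$.  A \emph{coloring} of $K$ is a map $c: K \to \{-1,1\}$ which equals $-1$ on $X \times \{0\}$ and $1$ on $X \times \{1\}$.  Thus a coloring exists exactly when the complement of $K$ separates $X \times \{0\}$ from $X \times \{1\}$.

Fix a coloring $c$.  For $x \in X$ write $K_x = \{t: (x,t) \in K\}$, and let $v_c(x)$ be the number of times $c(x,t)$ changes sign as $t$ increases through $K_x$.  Each change occurs across a component of $[0,1] \sm K_x$, which we call a \emph{switch}.  The two color classes are disjoint compact sets, so the lengths of the switches have a positive lower bound independent of $x$.  Hence $v_c$ is bounded, and its values are odd.

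Say that $(t_1,\ldots,t_m) \in \R^m$ is \emph{adapted} to $x$ if $0 = t_0 < t_1 < \cdots < t_m < t_{m+1} = 1$ and, for $j=0,\ldots,m$,
\[ c(x,t) = (-1)^{j+1} \quad \textrm{for all } t \in K_x \cap [t_j,t_{j+1}]. \]
This forces $t_1,\ldots,t_m \notin K_x$.  We record three properties.
\begin{enumerate}[label=(\alph*)]
\item \label{P:open} Being adapted is an open condition on $(x,t_1,\ldots,t_m)$, since it asks that each segment $\{x\} \times [t_j,t_{j+1}]$ miss the closed set $c^{-1}((-1)^j)$.
\item \label{P:count} If an $m$-tuple is adapted to $x$, then $v_c(x) \leq m$, with equality if and only if all the intervals $[t_j,t_{j+1}]$ meet $K_x$.
\item \label{P:convex} If $v_c(x)=m$, then an $m$-tuple is adapted to $x$ if and only if $t_j$ lies in the $j$-th switch for $j=1,\ldots,m$.  So these tuples form a non-empty convex set.
\end{enumerate}
In particular, $v_c$ is upper semicontinuous.

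The following is the lifting theorem of Hoehn and Oversteegen \cite{HO16,HO20}, stated for $X$ itself instead of an auxiliary graph.  (To lift a map $f: X \to G$ into an open separator in $G \times (0,1)$, pull back the complement of the separator by $f \times \mathrm{id}$.)  The way we pass from nested continua to clopen sets is in the spirit of the characterization of hereditary indecomposability by Krasinkiewicz and Minc \cite{KM}.  Dow and Hart \cite{DH} proved a related intermediate value theorem for certain polynomials.

\begin{thm}
\label{thm:section}
Let $X$ be a hereditarily indecomposable continuum, and let $K \subset X \times [0,1]$ be a closed set which contains $X \times \{0,1\}$ and has a coloring.  Then there is a map $h: X \to (0,1)$ whose graph misses $K$.
\end{thm}

\begin{proof}
Choose a coloring $c$ for which $m = \max v_c$ is as small as possible, and let $Y$ be the compact set $\{x: v_c(x)=m\}$.  By \ref{P:open} and \ref{P:convex}, each point of $Y$ has a neighborhood to all of whose points a single $m$-tuple is adapted.  Combine finitely many of these tuples using a partition of unity on $Y$.  By the convexity in \ref{P:convex}, we get a map $(h_1,\ldots,h_m): Y \to \R^m$ whose value at each $y \in Y$ is adapted to $y$.  Extend it to $X$ by the Tietze theorem.  By \ref{P:open}, its value at $x$ is adapted to $x$ for all $x$ in some closed neighborhood $Z$ of $Y$.

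If $m=1$, then $Y=X$ and we take $h=h_1$.  We assume that $m \geq 3$ and construct a better coloring.

Set $h_0=0$ and $h_{m+1}=1$.  The part of $K$ over $Z$ is the disjoint union of the compact \emph{blocks}
\[ B_j = \{(x,t) \in K: x \in Z,\ h_j(x) \leq t \leq h_{j+1}(x)\}, \qquad j=0,\ldots,m, \]
and $c = (-1)^{j+1}$ on $B_j$.  Let $C_j$ be the projection of $B_j$ to $X$.  Since $C_0=C_m=Z$, property \ref{P:count} gives
\[ Y = C_1 \cap \cdots \cap C_{m-1}. \]

Let $y \in Y$.  The components of $y$ in $C_1,\ldots,C_{m-1}$ are subcontinua of $X$ with a common point, so they are nested.  The smallest of them, say the one in $C_j$, therefore lies in $Y$, and hence in $\intr Z$.  By \ref{F:clopen}, some clopen subset of $C_j$ contains $y$ and lies in $\intr Z$.  As $Y \subset C_j$, this subset contains a neighborhood of $y$ in $Y$.  By compactness of $Y$, we obtain sets $S_1,\ldots,S_{m-1}$, some possibly empty, such that
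\[ S_j \textrm{ is clopen in } C_j \quad \textrm{and} \quad Y \subset S_1 \cup \cdots \cup S_{m-1} \subset \intr Z. \]

Put $T = \bigcup_{j=1}^{m-1} \bigl( B_j \cap (S_j \times [0,1]) \bigr)$.  This set is clopen in $K \cap (Z \times [0,1])$ and lies over $\intr Z$, so it is clopen in $K$.  It misses $B_0 \cup B_m$, and hence misses $X \times \{0,1\}$.  Reversing the sign of $c$ on $T$ therefore gives another coloring $c'$.

If $x \notin Z$, then $v_{c'}(x) = v_c(x) < m$.  If $x \in Z$, then $c'$ is constant on the part of each block over $x$.  So $v_{c'}(x) \leq m$, and equality requires these $m+1$ parts to be non-empty and to alternate in color, starting from $-1$.  That would mean that $x \in Y$ and that $c'=c$ over $x$, which is impossible because every point of $Y$ lies in some $S_j$.  Thus $\max v_{c'} < m$, contrary to the choice of $c$.
\end{proof}

\section{Proof of the main theorem}
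\label{sec:main}

A comparison places one of any three sufficiently separated continua between the other two.  Following a path from one of the outer two to the other, we obtain a coloring over the middle one.

\begin{thm}
\label{thm:three}
Let $A \subset \C$ be a hereditarily indecomposable continuum near which there is an $\e$-comparison for every $\e>0$.  Then among any three pairwise disjoint subcontinua $Y_1,Y_2,Y_3$ of $A$, at least one is arc-like.
\end{thm}

\begin{proof}
Let $\e>0$ be less than the distance between any two of $Y_1,Y_2,Y_3$, and let $s: W \times W \to \R$ be an $\e$-comparison near $A$.  For $i \neq j$, the map $s$ has no zero on the connected set $Y_i \times Y_j$, so it has a constant sign $\sigma_{ij} = -\sigma_{ji}$ there.  There are distinct indices $i,j,k$ with $\sigma_{ij}=-1$ and $\sigma_{ik}=1$.  Otherwise $\sigma_{ij}$ would depend only on $i$, and antisymmetry would give three pairwise different signs.

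Choose a path $\gamma: [0,1] \to W$ with $\gamma(0) \in Y_j$ and $\gamma(1) \in Y_k$.  The closed set
\[ K = \{(x,t) \in Y_i \times [0,1]: |x-\gamma(t)| \geq \e\} \]
contains $Y_i \times \{0,1\}$, and the sign of $s(x,\gamma(t))$ is a coloring of it.  By Theorem \ref{thm:section} there is a map $h: Y_i \to (0,1)$ with $|x-\gamma(h(x))|<\e$ for all $x \in Y_i$.  Each fiber $h^{-1}(t)$ is a compact subset of the open disk of radius $\e$ about $\gamma(t)$, so $h$ is a $2\e$-map.

One of the three indices occurs as $i$ for arbitrarily small $\e$, and the corresponding continuum is arc-like.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X \subset \C$ be a non-degenerate hereditarily equivalent continuum.  By Theorem \ref{thm:henderson} we may assume that $X$ is indecomposable.  Its non-degenerate subcontinua are copies of it, so $X$ is hereditarily indecomposable.  Let $A$ be the subcontinuum given by Lemma \ref{lem:comparison}.  By \ref{F:composants}, $A$ contains three pairwise disjoint non-degenerate subcontinua, and by Theorem \ref{thm:three} one of them is arc-like.  That subcontinuum is homeomorphic to $X$, so Theorem \ref{thm:bing} shows that $X$ is a pseudo-arc.
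\end{proof}

\end{document}
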